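\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
\def\B{{\rm B}_p}
\def\I{{\rm I}_p}
\newcommand{\NM}{\vartriangleleft}

\begin{document}

\title{$M$-groups and lifts of local Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for groups of odd order $p^aq^b$, being an $M$-group is a local and modular property. Such a group $G$ is an $M$-group if and only if, for each prime $r$ and all $r$-subgroups $D\NM T$ of $G$, the irreducible $r$-Brauer characters of $C_G(D)T$ are monomial. For an arbitrary group of odd order, the corresponding condition on canonical lifts implies that all subnormal subgroups are $M$-groups. The characterization contains Loukaki's theorem on normal subgroups of $M$-groups, and it gives an analogous result for centralizers. An example shows that it fails for three primes.
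\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group. A character of $G$ is {\bf monomial} if it is induced from a linear character of a subgroup, and $G$ is an {\bf $M$-group} if all of its irreducible characters are monomial. It has long been difficult to say what this property means for the subgroups of $G$. Dornhoff \cite{Do1967} asked whether normal subgroups of $M$-groups are $M$-groups, and Dade \cite{D1973} found a counterexample of even order. For odd order, the main positive result is the following; see \cite{Lo2001,Lo2006}, and \cite{Le2006} for another treatment.

\begin{theorem}[Loukaki]\label{Lou}
If $G$ is an $M$-group of odd order $p^aq^b$, then every normal subgroup of $G$ is an $M$-group.
\end{theorem}

Isaacs proposed a stronger statement for all $M$-groups of odd order, namely that every character inducing an irreducible character is monomial. This was recently proved for Fitting height at most $3$, and disproved by a group involving three primes \cite{S2026}.

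Lifts offer another approach to questions about induction. Lewis \cite{Le2010} applied lifts of partial characters to $M$-groups. In their work on Cossey's conjecture, Jin and Wang \cite{JW2023} showed that a single vertex pair decides whether all the primitive characters inducing a lift of a $2$-Brauer character have odd degree. By the Fong-Swan theorem, the irreducible $r$-Brauer characters of an $M$-group are monomial for every prime $r$. These characters, however, do not see $O_r(G)$. Our main result says that for two odd primes, the missing information is carried exactly by the Brauer characters of certain $r$-local subgroups.

\begin{thmA}
Let $G$ have odd order $p^aq^b$, where $p$ and $q$ are distinct primes. Then the following are equivalent.

{\rm (a)} $G$ is an $M$-group.

{\rm (b)} Whenever $r\in\{p,q\}$ and $D\NM T$ are $r$-subgroups of $G$, every irreducible $r$-Brauer character of $C_G(D)T$ is monomial.
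\end{thmA}

Here $D$ may be trivial. Unlike the general criterion of Parks \cite{P1985}, which counts monomial pairs in the whole group, condition (b) passes easily to normal subgroups.

We prove Theorem A one prime at a time. For $G$ of odd order, let $\B(G)$ be Isaacs' set of canonical lifts of the irreducible $\{p\}$-partial characters of $G$. If $G$ is a $\{p,q\}$-group, these partial characters are the irreducible $q$-Brauer characters. We call a character {\bf $p$-monomial} if it is induced from a character of $p'$-degree. We call $G$ {\bf locally $p$-monomial} if every member of $\B(C_G(D)T)$ is monomial, for all $p'$-subgroups $D\NM T$ of $G$.

\begin{thmA}
Let $G$ be a group of odd order.

{\rm (a)} If $G$ is locally $p$-monomial, then so is each subnormal subgroup of $G$, and every irreducible character of $G$ is $p$-monomial.

{\rm (b)} Conversely, if every irreducible character of $G$ is $p$-monomial and $G$ has a nilpotent Hall $p'$-subgroup, then $G$ is locally $p$-monomial.

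{\rm (c)} If $G$ is locally $p$-monomial for every prime $p$, then all subnormal subgroups of $G$ are $M$-groups.
\end{thmA}

Parts (b) and (c) contain Theorem \ref{Lou}, which we do not use. Theorem B also reaches subgroups that need not be subnormal.

\begin{corA}
Let $G$ be an $M$-group of odd order $p^aq^b$, let $D$ be a $q$-subgroup of $G$, and let $S$ be subnormal in $C_G(D)$. Then every irreducible character of $S$ is induced from a character of $q$-power degree. If $q$ has odd multiplicative order modulo $p$, then $S$ is an $M$-group.
\end{corA}

The restriction on the number of primes cannot be removed.

\begin{thmA}
There is an $M$-group $G$ of order $3^{19}7^{22}19^7$ with $7$-subgroups $D\NM T$ such that $C_G(D)T$ has a nonmonomial irreducible $7$-Brauer character.
\end{thmA}

Thus the local condition is not necessary in general, and we do not settle Dornhoff's question for arbitrary groups of odd order. The primes in Theorem D are the same as those in the example of \cite{S2026}.

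A few words about the method are in order. The idea of keeping the $p$-part of a character tower while replacing its $p'$-part by an extendible character is Loukaki's, and we also rely on Dade's theorem on hyperbolic modules \cite{D1981}. The new step is Theorem \ref{criterion}, which expresses the failure of $p$-monomiality through pairs $(P,\delta)$, where $P$ is a $p$-subgroup and $\delta\in\Irr(P)$. These pairs resemble vertex pairs, but their definition involves no character of $G$. They can therefore be moved between $G$ and its local subgroups.

From now on, \emph{all groups are finite of odd order}, and hence solvable. The prime $p$ is fixed, and our notation follows \cite{I1976,I2018}. If $N\NM G$ and $\theta\in\Irr(N)$, we write $G_\theta$ for the inertia group and $\chi_\theta$ for the Clifford correspondent of $\chi\in\Irr(G|\theta)$.

\section{Preliminaries}

\noindent{\bf 2.1 \ Special characters and canonical lifts}

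Let $\pi$ be $\{p\}$ or its complement $p'$. We use the following standard facts; see Chapters 2--5 of \cite{I2018}, and \cite{I1986} for (S4).

\begin{enumerate}
\item[(S1)] Restriction to a subgroup of $\pi'$-index maps $\pi$-special characters injectively to $\pi$-special characters. The product of a $p$-special and a $p'$-special character is irreducible and determines its factors.

\item[(S2)] Let $N\NM G$ and let $\theta\in\Irr(N)$ be $\pi$-special and $G$-invariant. Then some $\pi$-special character of $G$ lies over $\theta$. If $G/N$ is a $\pi'$-group, it is unique and extends $\theta$, and we call it the canonical extension. If $G/N$ is a $\pi$-group, all members of $\Irr(G|\theta)$ are $\pi$-special. If $\theta$ extends to $G$, it has a $\pi$-special extension.

\item[(S3)] Let $G=HN$ with $N\NM G$, and let $\theta\in\Irr(N)$ and $\varphi\in\Irr(H\cap N)$ be $H$-invariant. If $\varphi^N=\theta$, then induction is a bijection $\Irr(H|\varphi)\to\Irr(G|\theta)$. If $\theta_{H\cap N}=\varphi$, then restriction is a bijection $\Irr(G|\theta)\to\Irr(H|\varphi)$.

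\item[(S4)] Since $|G|$ is odd, $\B(G)$ consists of the irreducible characters with values in a cyclotomic field of $p$-power conductor. Its members of $p$-power degree are the $p$-special characters. Restriction to $p$-elements is a bijection $\chi\mapsto\chi^0$ from $\B(G)$ onto the set $\I(G)$ of irreducible $\{p\}$-partial characters. Normal constituents and Clifford correspondents of $\B$-characters are $\B$-characters.
\end{enumerate}

It follows that $\chi\in\B(G)$ is monomial if and only if $\chi^0$ is. Indeed, if $\chi^0=(\mu^0)^G$ with $\mu$ linear, we may take $\mu$ of $p$-power order, and then $\mu^G$ lies in $\B(G)$ and equals $\chi$.

\begin{lem}\label{cliff}
Let $\psi\in\Irr(H)$ be $p$-monomial, let $C\NM H$, and suppose that $\psi_C$ has an irreducible constituent $\theta$ of $p'$-degree. Then $\psi_\theta$ is induced from a character of $p'$-degree of a subgroup containing $C$.
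\end{lem}
\begin{proof}
Write $\psi=\gamma^H$, where $\gamma\in\Irr(W)$ has $p'$-degree, and make this choice so that the core $C_0$ of $W\cap C$ in $H$ is as large as possible. Suppose that $C_0<C$, and let $C_1/C_0$ be a chief factor of $H$ with $C_1\le C$. Let $\theta_1$ be an irreducible constituent of $(\gamma^{WC_1})_{C_1}$, and note that $\theta_1$ has $p'$-degree. The Clifford correspondent $\gamma_1$ of $\gamma^{WC_1}$ over $\theta_1$ induces $\psi$ from a subgroup containing $C_1$, so $p$ divides $\gamma_1(1)$. Hence $p$ divides $|WC_1:W|$, and $C_1/C_0$ is an abelian $p$-group. Then $\theta_1$ restricts irreducibly to $W\cap C_1$, and $\gamma_1(1)=e\theta_1(1)$, where $e$ is the multiplicity of this restriction in $\gamma_{W\cap C_1}$. Since $e$ divides $\gamma(1)$, we have a contradiction.

Thus $C\le W$. After conjugation $\gamma$ lies over $\theta$, and $\gamma_\theta$ induces $\psi_\theta$.
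\end{proof}

\medskip
\noindent{\bf 2.2 \ The Glauberman correspondence}

\begin{lem}\label{glau}
Let $N\le M$ be normal subgroups of $\Gamma$, with $M/N$ a $p'$-group, and let $\beta\in\Irr(N)$ be $p'$-special and $\Gamma$-invariant. Let $P$ be a $p$-subgroup of $\Gamma$ with $P\cap N\in\Syl_p(N)$. Put $U=NN_\Gamma(P)$ and $C=U\cap M$, so that $C/N=C_{M/N}(P)$. Then there is a $U$-equivariant bijection $\theta\mapsto\theta^*$ from the $P$-invariant members of $\Irr(M|\beta)$ onto $\Irr(C|\beta)$, and the following hold.

{\rm (1)} If $C\le J\le U$ and $\theta^*$ extends to $J$, then $\theta$ extends to $MJ$.

{\rm (2)} A $p$-element of $N_\Gamma(P)$ that centralizes $C/N$ fixes every such $\theta$.
\end{lem}
\begin{proof}
As $\beta$ is $p'$-special, we may pass to an isomorphic character triple in which $N$ is a central $p'$-group. Then $M$ is a $p'$-group, $C=C_M(P)$, and we use the Glauberman correspondence. By the theorem of Dade and Turull \cite{D1980,T2008}, the triples $(MU_\theta,M,\theta)$ and $(U_\theta,C,\theta^*)$ are isomorphic along the natural isomorphism of the quotient groups. This gives (1). The element in (2) centralizes $C$ by coprime action, so it fixes $\theta^*$ and hence $\theta$.
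\end{proof}

\medskip
\noindent{\bf 2.3 \ Symplectic modules}

A symplectic $\mathbb F_pH$-module $V$ is {\bf hyperbolic} if it has a submodule $A=A^\perp$, and {\bf anisotropic} if it has no nonzero totally isotropic submodule. Submodules of an anisotropic module are symplectic and anisotropic.

\begin{lem}[Theorem 3.2 of \cite{D1981}]\label{dade}
If a symplectic $\mathbb F_pH$-module is hyperbolic for a subgroup of $p$-power index, then it is hyperbolic for $H$.
\end{lem}

Such modules arise in a familiar way. Let $N\NM H$ be a $p$-group, and let $\lambda$ be a faithful linear character of $Z\le N\cap Z(H)$. Suppose that $Z$ contains every abelian normal subgroup of $H$ lying in $N$. Then $N/Z$ is elementary abelian, the form $\lambda([x,y])$ makes it an anisotropic $\mathbb F_pH$-module, and $\lambda$ is fully ramified in $N$. We then say that $N/Z$ is {\bf anisotropic in $H$}. Arguments like the next one appear in \cite{Lo2006}.

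\begin{lem}\label{nonmon}
Let $V=N/Z$ be anisotropic in $H$, with $\lambda$ as above. Suppose that $Q/N$ is a normal $p'$-subgroup of $H/N$ acting nontrivially on $V$. Then no member of $\Irr(H|\lambda)$ of $p$-power degree is monomial.
\end{lem}
\begin{proof}
Suppose that $\mu^H$ is such a character, with $\mu$ a linear character of $W$. Then $W$ has $p$-power index, so it contains a Hall $p'$-subgroup $Q_0$ of $Q$. Also $Z\le W$ and $\mu_Z=\lambda$. Put $E/Z=[V,Q]$ and $A=W\cap E$. Then $A$ is abelian, since $A'\le Z\cap\Ker\mu=1$. As $[W\cap N,Q_0]\le A$, the Frattini argument and coprime action give $W=AN_W(Q_0)$.

By Lemma \ref{dade}, $E/Z$ is not hyperbolic for $W$, and so $C_E(A)>A$. The group $U=C_E(A)/\Ker(\mu_A)$ has odd order and class at most $2$. It is therefore an abelian group under $x+y=xy[y,x]^{1/2}$, and $W$ preserves this addition. Additively,
$$U=A/\Ker(\mu_A)\oplus[U,Q_0],$$
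and both summands are $N_W(Q_0)$-invariant. Choose $u\in C_E(A)\setminus A$ with image in the second summand. If $w$ and $w^u$ both lie in $W$, then $w$ fixes the coset $uA$. Since $A$ centralizes $u$ and $W=AN_W(Q_0)$, it follows that $w$ fixes the image of $u$ in $U$. Hence $\mu(w^u)=\mu(w)$. As $u\notin W$, this contradicts Mackey's irreducibility criterion.
\end{proof}

Now let a $p'$-group $L$ act on a $p$-group $P$, and let $\delta\in\Irr(P)$ be $L$-invariant. Suppose that $\delta=\delta_1^P$, where $P_1\le P$ and $\delta_1\in\Irr(P_1)$ are $L$-invariant, $\delta_1$ is fully ramified over $Z_1=Z(\delta_1)$, and $P_1/Z_1$ is elementary abelian. We call the symplectic module $V=P_1/Z_1$ an {\bf $L$-module for $\delta$}. If $A$ is a totally isotropic submodule of $V$, then $A^\perp/A$ is again an $L$-module for $\delta$. To see this, take the Clifford correspondent of $\delta_1$ over an $L$-invariant linear constituent on the preimage of $A$. The following uniqueness statement is of a known type (compare \cite{DL2004}).

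\begin{lem}\label{witt}
There is an anisotropic $L$-module for $\delta$, and it is unique up to isometry.
\end{lem}
\begin{proof}
We use induction on $|P|$, and may assume that $\delta$ is faithful. Suppose first that every $L$-invariant abelian normal subgroup of $P$ is central. Then $P/Z(P)$ is an anisotropic $L$-module for $\delta$. For any $L$-module $P_1/Z_1$ for $\delta$, the submodule $Z_1/Z(P)$ is totally isotropic. So $Z_1=Z(P)$, and $P_1=P$ by degrees.

Otherwise, let $A$ be a noncentral $L$-invariant abelian normal subgroup, and let $\lambda$ be an $L$-invariant constituent of $\delta_A$. Then $P_\lambda<P$, and every $L$-module for $\delta_\lambda$ is one for $\delta$. It suffices to show that an anisotropic $L$-module $P_1/Z_1$ for $\delta$ is isometric to one for $\delta_\lambda$.

By anisotropy, $A\cap P_1\le Z_1$. Hence each linear constituent of $(\delta_1^{P_1A})_A$ has multiplicity $\delta_1(1)$. One of them is $L$-invariant, and after conjugating by $C_P(L)$ we may assume that it is $\lambda$. The Clifford correspondent $\xi\in\Irr((P_1)_\lambda A)$ of $\delta_1^{P_1A}$ has degree $\delta_1(1)$. Its restriction to $(P_1)_\lambda$ is irreducible and lies under $\delta_1$, so it is the restriction of $\delta_1$. This forces $P_1=(P_1)_\lambda Z_1$. Thus $(P_1)_\lambda A/(Z_1)_\lambda A$ is an $L$-module for $\delta_\lambda$ isometric to $P_1/Z_1$.
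\end{proof}

We denote this module by $V(\delta,L)$. If $V$ is any $L$-module for $\delta$, then $V(\delta,L)\cong A^\perp/A$ for a maximal totally isotropic submodule $A$ of $V$. In particular, $V(\delta,L_0)$ is a section of $V(\delta,L)$ whenever $L_0\le L$.

\medskip
\noindent{\bf 2.4 \ Characters of defect zero}

The next lemma is used in Loukaki's work \cite{Lo2001,Lo2006}. We include a proof.

\begin{lem}\label{vector}
Let $\Gamma=PQ$, where $P$ is a normal $p$-subgroup and $Q$ is a $q$-group, $q\ne p$ an odd prime. If $V$ is a nonzero finite $\mathbb F_q\Gamma$-module, then some nonzero $v\in C_V(Q)$ satisfies $C_P(v)=C_P(V)$.
\end{lem}
\begin{proof}
We use induction on $\dim V$. The socle of $V$ has the same simple $P$-constituents as $V$, and for a direct sum we can add the vectors found in the summands. So we may assume that $V$ is simple and faithful.

Suppose that $V$ is primitive. Then abelian normal subgroups of $\Gamma$ are cyclic and act fixed-point-freely, and $P$ has class at most $2$ by P. Hall's theorem. Take any nonzero $v\in C_V(Q)$. As $C_P(v)\cap Z(P)=1$, the group $C_P(v)Z(P)$ is abelian, and it is normal in $\Gamma$. Hence $C_P(v)=1$.

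Now let $V=W_0\oplus\cdots\oplus W_m$ with $m>0$, where $\Gamma$ permutes the summands primitively. Let $P_0$ be the kernel of the action of $P$ on the summands. For one $W_i$ in each $Q$-orbit, apply induction to $P_0N_Q(W_i)$ acting on $W_i$, and then translate by $Q$. This gives a $Q$-fixed vector $v=v_0+\cdots+v_m$, with all $v_i\ne0$ and $C_{P_0}(v)=1$. We are done if $P_0=P$. Otherwise $P/P_0$ is regular on the summands and is a chief factor of $\Gamma$, and $Q$ fixes a summand, say $W_0$. The vector $v'=v-2v_0$ has the same properties as $v$. Each of $C_P(v)$ and $C_P(v')$ is $Q$-invariant, so it is either trivial or transitive on the summands. If both were transitive, then $v_0$ and $-v_0$ would both be conjugate to $v_1$, which is impossible in a group of odd order.
\end{proof}

\begin{lem}\label{dz}
Suppose that $O_p(\Gamma)=1$ and that $B$ is a nilpotent Hall $p'$-subgroup of $\Gamma$. Then some linear character of $B$ induces irreducibly to $\Gamma$.
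\end{lem}
\begin{proof}
We use induction on $|\Gamma|$, and may assume that $\Gamma>1$ and $\Phi(\Gamma)=1$. Then $F=F(\Gamma)\le B$ is self-centralizing and complemented, and its Sylow subgroups are elementary abelian. Since $B$ is nilpotent, it acts on each $\Irr(O_q(F))$ as a $q$-group. By Lemma \ref{vector}, there is a $B$-invariant $\lambda\in\Irr(F)$ with trivial stabilizer in $O_p(\Gamma/F)$. A $p$-subgroup normalized by a Hall $p'$-subgroup lies in the largest normal $p$-subgroup, and so $O_p(\Gamma_\lambda/F)=1$. By induction, a linear character $\mu$ of $B/F$ induces irreducibly to $\Gamma_\lambda/F$. As $F$ is complemented, $\lambda$ has a linear extension $\hat\lambda$ to $\Gamma_\lambda$, and $\hat\lambda_B\mu$ is the required character.
\end{proof}

\section{Towers and test pairs}
By a {\bf central pair} $(G,\zeta)$ we mean a group $G$ with a faithful linear character $\zeta$ of a central $p$-subgroup $Z$, possibly trivial. In this section we fix such a pair and a series
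$$Z=M_0\le M_1\le\cdots\le M_n=G$$
of normal subgroups of $G$ whose factors are $p$-groups or $p'$-groups.

\begin{defn}
A {\bf test pair of level $k$} is a pair $(P,\delta)$, where $Z\le P\le M_k$ is a $p$-group and $\delta\in\Irr(P|\zeta)$, such that the restriction of $\delta$ to each $P_i=P\cap M_i$ is a multiple of an irreducible character $\delta_i$. For $1\le i\le k$, put
$$X_i=\{x\in N_{M_i}(P)\mid \delta_{i-1}^x=\delta_{i-1}\}.$$
Since $X_j$ normalizes $X_i$ for $i\le j$, the product $X=X_1\cdots X_k$ is a group. The pair is {\bf full} if $P_i\in\Syl_p(X_i)$ for all $i$, and {\bf admissible} if $O_p(X)\cap X_i=P_i$ for all $i$.

A $p'$-subgroup $L$ of the stabilizer $N_G(P,\delta)$ {\bf obstructs} the pair if $k<n$, the factor $M_{k+1}/M_k$ is a $p'$-group, and $L\cap M_{k+1}$ acts nontrivially on $V(\delta,L)$. The pair is {\bf obstructed} if such an $L$ exists.
\end{defn}

Full pairs are admissible. If $L$ obstructs a pair, then so does every larger $p'$-subgroup of $N_G(P,\delta)$. The aim of this section is the following criterion.

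\begin{theorem}\label{criterion}
With the notation above, the following hold.

{\rm (1)} If no full test pair is obstructed, then every member of $\B(G)$ lying over $\zeta$ is monomial. Otherwise, one of these characters is not even $p$-monomial.

{\rm (2)} If no admissible test pair is obstructed, then every member of $\Irr(G|\zeta)$ is $p$-monomial. The converse holds if $G$ has a nilpotent Hall $p'$-subgroup.
\end{theorem}

A {\bf tower} of length $k$ is a sequence $(G_i,N_i,\alpha_i,\beta_i)$, $0\le i\le k$, that starts with $(G,Z,\zeta,1_Z)$ and continues as follows. We put $N_i=M_i\cap G_{i-1}$, choose a $p$-special $\alpha_i\in\Irr(N_i|\alpha_{i-1})$ and a $p'$-special $\beta_i\in\Irr(N_i|\beta_{i-1})$, and let $G_i$ be the stabilizer of $\alpha_i\beta_i$ in $G_{i-1}$. At each step, one of the two characters is a canonical extension.

By (S2) and Clifford theory, each $\chi\in\Irr(G|\zeta)$ equals $(\alpha_n\beta_n)^G$ for a tower of length $n$. If $\chi\in\B(G)$, then all $\beta_i$ are trivial by (S4). For a tower of length $k$, take $P\in\Syl_p(N_k)$ and $\delta=(\alpha_k)_P$. Then $(P,\delta)$ is a test pair of level $k$, with $P_i\in\Syl_p(N_i)$ and $\delta_i=(\alpha_i)_{P_i}$. We call it a {\bf pair of the tower}.

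\begin{lem}\label{adm}
A pair of a tower is admissible. It is full if all $\beta_i$ are trivial.
\end{lem}
\begin{proof}
Let $y\in O_p(X)\cap X_i$, or let $y$ be any $p$-element of $X_i$ if all $\beta_j$ are trivial. It suffices to show that $y\in G_{i-1}$. Indeed, $y$ is then a $p$-element of $N_i$ normalizing the Sylow subgroup $P_i$, and so $y\in P_i$.

Suppose inductively that $y\in G_{j-1}$, where $1\le j<i$. Since $y$ fixes $\delta_j$, it fixes $\alpha_j$ by (S1). It also fixes $\beta_j$ if this is trivial or a canonical extension. In the remaining case, $N_j/N_{j-1}$ is a $p'$-group and $y\in O_p(X)$. As $N_{N_j}(P)\le X_j$, we have
$$[y,N_{N_j}(P)]\le O_p(X)\cap N_j\le N_{j-1}.$$
So $y$ fixes $\beta_j$ by Lemma \ref{glau}(2). Thus $y\in G_j$.
\end{proof}

Lemma \ref{cliff} does not apply to the nonlinear characters $\alpha_i$. We therefore follow a tower by a second sequence of Clifford correspondences, using only characters of $p'$-degree. A {\bf model} for a tower of length $k$ is a triple $(H,C,\lambda)$ with the following properties, where $H\le G_k$ and $N=H\cap N_k$.

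\begin{enumerate}
\item[(M1)] $G_k=HN_k$, and $C\NM H$ is a subgroup of $p$-power index in $N_k$. Also, $\lambda$ is an $H$-invariant linear character of $C$ of $p$-power order.
\item[(M2)] $V=N/C$ is anisotropic in $H/\Ker\lambda$, and the unique $\alpha\in\Irr(N|\lambda)$ induces $\alpha_k$.
\item[(M3)] If $\psi\in\Irr(H)$ lies over $\lambda(\beta_k)_C$, then $\psi^G\in\Irr(G|\zeta)$, and $\psi$ is $p$-monomial whenever $\psi^G$ is.
\end{enumerate}

The tower of length $0$ has the model $(G,Z,\zeta)$.

\begin{lem}\label{model}
Suppose that a tower of length $k<n$ has a model $(H,C,\lambda)$ and a pair $(P,\delta)$. Put $Q=H\cap M_{k+1}$, and let $B$ be a Hall $p'$-subgroup of $N_{G_k}(P)$.

{\rm (1)} If $M_{k+1}/M_k$ is a $p'$-group, then $B$ obstructs $(P,\delta)$ if and only if $Q$ acts nontrivially on $V$.

{\rm (2)} If $B$ does not obstruct $(P,\delta)$, then every continuation of the tower to length $k+1$ has a model.
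\end{lem}
\begin{proof}
Since $|G_k:H|$ is a power of $p$, we may conjugate the model by an element of $N_k$ and assume that $B\le H$. We have $N_k=PN$, so $P\cap N\in\Syl_p(N)$ and $\delta=(\alpha_{P\cap N})^P$. Thus $V\cong(P\cap N)/(P\cap C)$ is a $B$-module for $\delta$. By the Frattini argument, $BN$ has $p$-power index in $H$.

In (1), it follows that $Q=(B\cap M_{k+1})N$. If $Q$ acts trivially on $V$, then $B$ does not obstruct the pair. Conversely, write $V(\delta,B)=A^\perp/A$, and suppose that $B\cap M_{k+1}$ acts trivially on it. Then $[A,Q]$ is its own orthogonal complement in $[V,Q]$. By Lemma \ref{dade}, the anisotropic $H$-module $[V,Q]$ is hyperbolic, so it is zero. This proves (1).

For (2), note that $N_{k+1}=QN_k$. We first find $(H',C',\lambda')$ satisfying (M3) at level $k+1$, with $C'\le Q\le H'$ and $Q/C'$ a $p$-group, together with $\alpha'\in\Irr(Q|\lambda')$ such that
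$$(\alpha')^{N_{k+1}}=\alpha_{k+1}\quad\text{and}\quad G_{k+1}=(H')_{\alpha'}N_k.$$
If $M_{k+1}/M_k$ is a $p$-group, we keep $(H,C,\lambda)$ and obtain $\alpha'$ from (S3).

Otherwise $Q$ acts trivially on $V$ by (1), and so
$$Q/\Ker\lambda=N/\Ker\lambda\times O$$
for a $p'$-group $O$. Let $C'/\Ker\lambda=C/\Ker\lambda\times O$, and put $\lambda'=\lambda\times1_O$ and $\alpha'=\alpha\times1_O$. Then $\alpha'$ induces an extension of $\alpha_k$, which is $p$-special by (S4) and hence equals $\alpha_{k+1}$. By (S1), $H'=H\cap G_{k+1}$ is the stabilizer in $H$ of $\lambda'(\beta_{k+1})_{C'}$. So (M3) follows from Lemma \ref{cliff}.

In either case, suppose that $A\NM H'$, where $C'<A\le Q$ and $A/\Ker\lambda'$ is abelian. Choose a linear constituent $\lambda''$ of $\alpha'_A$, and replace $(H',C',\lambda',Q,\alpha')$ by
$$(H'_{\lambda''},\,A,\,\lambda'',\,Q_{\lambda''},\,\alpha'_{\lambda''}).$$
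Property (M3) is preserved by Lemma \ref{cliff}, and the new $\alpha'$ still induces $\alpha_{k+1}$. The equality $G_{k+1}=(H')_{\alpha'}N_{k+1}$ is preserved by the Frattini argument. When no such $A$ remains, $Q/C'$ is anisotropic. Then $\alpha'$ is the unique character over $\lambda'$, so it is $H'$-invariant, and we have a model.
\end{proof}

Next we go in the opposite direction, and build a tower from a test pair.

\begin{lem}\label{build}
Let $(P,\delta)$ be a test pair of level $k\ge1$, and let $B$ be a Hall $p'$-subgroup of $N_G(P,\delta)$. Assume that the pair is full, or that it is admissible and $B$ is nilpotent. Then $(P,\delta)$ is a pair of a tower such that $B\le G_k$ and $\beta_k$ has a $p'$-special extension to $G_k$. In the full case, all $\beta_i$ can be taken trivial.
\end{lem}
\begin{proof}
We construct the tower inductively so that
\begin{enumerate}
\item[(i)] $PB\le G_i$, $P_i\in\Syl_p(N_i)$ and $(\alpha_i)_{P_i}=\delta_i$.
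\end{enumerate}
Given this for some $i<k$, write $R=N_{N_{i+1}}(P)$, and note that $R\le X_{i+1}$. Suppose that $M_{i+1}/M_i$ is a $p$-group and that $P_{i+1}\in\Syl_p(R)$. Then $P$ is a Sylow $p$-subgroup of its normalizer in $N_{i+1}P$, and hence of $N_{i+1}P$. So $N_{i+1}=N_iP_{i+1}$. By (S3), a unique $\alpha_{i+1}\in\Irr(N_{i+1}|\alpha_i)$ restricts to $\delta_{i+1}$, and (i) holds for $i+1$. This settles the full case, if we take all $\beta_i$ trivial.

Now assume that the pair is admissible and $B$ is nilpotent. Put $U=XN_G(P,\delta)$ and $Y=O_p(U)$.

\medskip\noindent{\bf Step 1.} \emph{$B$ is a Hall $p'$-subgroup of $U$.}

We claim that each $p'$-element $x\in X_i$ fixes $\delta_i$. This is clear if $M_i/M_{i-1}$ is a $p'$-group, since then $P_i=P_{i-1}$. Otherwise $x\in M_{i-1}$, so $x$ centralizes $P_i/P_{i-1}$. As $x$ fixes $\delta_{i-1}$, coprime action shows that it fixes every member of $\Irr(P_i|\delta_{i-1})$ (Problem 13.13 of \cite{I1976}). This proves the claim. Thus all $p'$-elements of $X_i$ lie in $X_{i+1}\cdots X_kN_G(P,\delta)$, and this group has $p$-power index in $X_i\cdots X_kN_G(P,\delta)$. Step 1 follows.

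\medskip\noindent{\bf Step 2.} \emph{Write $U_i=U\cap G_i$, $Y_i=Y\cap G_i$ and $B_i=B\cap M_i$. The tower can be chosen to satisfy {\rm (i)} and the following conditions.}
\begin{enumerate}
\item[(ii)] $U_i\cap M_i=P_iB_i$.
\item[(iii)] $\beta_i$ has a $p'$-special extension $\tilde\beta_i$ to $N_iU_i$.
\item[(iv)] Some linear character $\nu_i$ of $BY_i$, trivial on $B_iY_i$, induces irreducibly to $U_i$.
\end{enumerate}

For $i=0$, condition (iv) is Lemma \ref{dz} applied to $U/Y$, and the others are clear. Assume that the conditions hold for some $i<k$. Then $R=U_i\cap M_{i+1}$ is normal in $U_i$. By (ii), $B_iY_i$ is also normal in $U_i$.

Suppose first that $M_{i+1}/M_i$ is a $p$-group. By (iv), $U_i/B_iY_i$ has an irreducible character of $p$-defect zero, so it has no nontrivial normal $p$-subgroup. Hence $R\le B_iY_i$, and $R=B_i(R\cap Y)$. By admissibility,
$$P_{i+1}\le R\cap Y\le O_p(X)\cap X_{i+1}=P_{i+1}.$$
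So $R=P_{i+1}B_i$, and the first paragraph continues the tower with (i) and (ii). The group $N_{i+1}U_{i+1}$ has $p$-power index in $N_iU_i$, so restricting $\tilde\beta_i$ gives (iii). Since $\nu_i$ induces irreducibly to the intermediate subgroup $U_{i+1}Y_i$, restricting $\nu_i$ to $BY_{i+1}$ gives (iv).

Suppose next that $M_{i+1}/M_i$ is a $p'$-group. Then $R=P_iB_{i+1}$, and $\nu_i$ defines a linear character $\nu$ of
$$N_iR/N_i\cong R/P_iB_i\cong B_{i+1}/B_i.$$
Using Lemma \ref{glau} in $G_i$, let $\beta_{i+1}$ be the $P$-invariant member of $\Irr(N_{i+1}|\beta_i)$ with
$$\beta_{i+1}^*=(\tilde\beta_i)_{N_iR}\,\nu.$$
By equivariance and Gallagher's theorem, $U_{i+1}$ is the stabilizer of $\nu$ in $U_i$. It contains $B$, and it contains $Y_i$ because $[Y_i,R]\le P_i$. So (i) and (ii) hold, and $Y_{i+1}=Y_i$.

The character $\nu$ has $p'$-order and extends to a Hall $p'$-subgroup of $U_{i+1}/P_iB_i$. It therefore has a linear extension $\tilde\nu$ of $p'$-order to $U_{i+1}/P_iB_i\cong N_iU_{i+1}/N_i$. Then $\beta_{i+1}^*$ extends to $N_iU_{i+1}$, and (iii) follows from Lemma \ref{glau}(1) and (S2). Finally, $\nu_{i+1}=\nu_i(\tilde\nu^{-1})_{BY_i}$ satisfies (iv). This completes Step 2.

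\medskip
At the end of the construction we have $N_{G_k}(P)\le N_G(P,\delta)\le U$. So $G_k=N_kU_k$ by the Frattini argument, and (iii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\chi=(\alpha_n\beta_n)^G$ lie over $\zeta$. Assume that no admissible pair is obstructed, or that $\chi\in\B(G)$ and no full pair is obstructed. By Lemmas \ref{adm} and \ref{model}(2), the tower of $\chi$ has a model $(H,C,\lambda)$ at level $n$. Here $H=N$ acts trivially on the anisotropic module $V$, so $H=C$. Thus $\chi$ is induced from $\lambda(\beta_n)_H$. This character has $p'$-degree, and it is linear when $\chi\in\B(G)$.

Conversely, choose an obstructed pair $(P,\delta)$ of least level $k$, among full pairs for (1) and among admissible pairs for (2). It is obstructed by a Hall $p'$-subgroup $B$ of $N_G(P,\delta)$. Take the tower given by Lemma \ref{build}, and let $\tilde\beta$ be the $p'$-special extension of $\beta_k$ to $G_k$, with $\tilde\beta=1$ in case (1). By the minimality of $k$ and Lemmas \ref{adm} and \ref{model}(2), this tower has a model $(H,C,\lambda)$. Since $B$ is a Hall $p'$-subgroup of $N_{G_k}(P)$, Lemma \ref{model}(1) shows that $H\cap M_{k+1}$ acts nontrivially on $V$.

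Let $\gamma\in\Irr(H|\lambda)$ be $p$-special, and put $\psi=\gamma\tilde\beta_H$. By (M3), $\chi=\psi^G$ lies in $\Irr(G|\zeta)$, and in case (1) it lies in $\B(G)$. Suppose that $\chi$ is $p$-monomial. By (M3) and Lemma \ref{cliff}, $\psi=\eta^H$, where $\eta\in\Irr(W)$ has $p'$-degree and $C\le W$. As $\tilde\beta_C$ is irreducible, Theorem 6.16 of \cite{I1976} gives $\eta=\mu\tilde\beta_W$, with $\mu\in\Irr(W|\lambda)$ and $\mu^H=\gamma$. Now $\mu(1)$ divides both $\eta(1)$ and $\gamma(1)$, so $\mu$ is linear. This contradicts Lemma \ref{nonmon} in $H/\Ker\lambda$.
\end{proof}

\section{Proof of Theorem B}
We extend our terminology to central pairs. The pair $(G,\zeta)$ is {\bf $p$-monomial} if all members of $\Irr(G|\zeta)$ are. It is {\bf locally $p$-monomial} if, for all $p'$-subgroups $D\NM T$, the members of $\B(C_G(D)T)$ lying over $\zeta$ are monomial. When a series of $G$ has been chosen, subgroups and their quotients are given the induced series.

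\begin{defn}
Let $O$ be a normal $p'$-subgroup of $G$. A subgroup $S\ge O$ is {\bf $O$-closed} if, for every $p$-subgroup $P\le S$, each $p$-element of $N_G(P)$ that centralizes $C_O(P)$ lies in $S$.
\end{defn}

By Lemma \ref{glau}(2), inertia groups of characters of $O$ are $O$-closed.

\begin{lem}\label{closed}
Suppose that $(G,\zeta)$ is $p$-monomial and that $G$ has a nilpotent Hall $p'$-subgroup. If $S$ is $O$-closed, then $(S,\zeta)$ is $p$-monomial.
\end{lem}
\begin{proof}
Note that $Z\le S$, and choose a series with $M_1=ZO$. By Theorem \ref{criterion}(2), it suffices to show that an admissible pair $(P,\delta)$ of $S$ is admissible in $G$. Let $X_i,X$ be its groups in $G$, and $X_i^S,X^S$ its groups in $S$. Since $C_O(P)$ is a normal $p'$-subgroup of $X$, it is centralized by $O_p(X)$. Thus $O_p(X)\le S$, and
$$O_p(X)\cap X_i=O_p(X)\cap X_i^S\le O_p(X^S)\cap X_i^S=P_i.\qedhere$$
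\end{proof}

The local condition has similar hereditary properties, with no hypothesis on Hall subgroups.

\begin{lem}\label{local}
Let $(G,\zeta)$ be locally $p$-monomial.

{\rm (1)} If $A\ge Z$ is an abelian normal $p$-subgroup and $\lambda\in\Irr(A|\zeta)$, then $(G_\lambda/\Ker\lambda,\lambda)$ is locally $p$-monomial.

{\rm (2)} If $S$ is $O$-closed and $N\le O$ is normal in $S$, then $(S/N,\zeta)$ is locally $p$-monomial.
\end{lem}
\begin{proof}
For (1), write $\bar G=G_\lambda/\Ker\lambda$. Lift given $p'$-subgroups $\bar D\NM\bar T$ to $p'$-subgroups $D\NM T$ of $G_\lambda$, and put $K=C_G(D)T$. The decomposition $A=C_A(D)\times[A,D]$ is $K$-invariant, and $\lambda=\lambda_0\times1$. So $K_{\lambda_0}=C_{G_\lambda}(D)T$, and this group maps onto $C_{\bar G}(\bar D)\bar T$. A $\B$-character of the latter group over $\lambda$ inflates to the Clifford correspondent of a member of $\B(K)$. It is therefore $p$-monomial by Lemma \ref{cliff}. By Theorem \ref{criterion}(1), all these characters are monomial.

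For (2), choose a series with $M_1=ZO$, and use bars for images in $S/N$. Suppose that the conclusion fails for $\bar K=C_{\bar S}(\bar D)\bar T$, and let $K$ and $D$ be the full preimages of $\bar K$ and $\bar D$. By Theorem \ref{criterion}(1), $\bar K$ has a full pair $(\bar P,\delta)$ obstructed by some $\bar L$. Let $P$ be a Sylow $p$-subgroup of the preimage of $\bar P$, and let $L$ be its normalizer in the preimage of $\bar L$. Then $L$ is a $p'$-group mapping onto $\bar L$. Put
$$D_1=C_{DO}(P),\qquad K_1=C_G(D_1)(D_1L).$$
Then $(P,\delta)$ is a test pair of $K_1$, obstructed by $L$.

We claim that it is full. Let $y$ be a $p$-element of one of its groups $X_i$. Then $y$ centralizes $D_1\ge C_O(P)$, so $y\in S$. Also $y$ centralizes $C_D(P)$, which maps onto $\bar D$, so $y\in K$. The fullness of $(\bar P,\delta)$ gives $\bar y\in\bar P$, and hence $y\in P$. This proves the claim, which contradicts Theorem \ref{criterion}(1) and the hypothesis on $G$.
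\end{proof}

\begin{lem}\label{end}
Let $(G,\zeta)$ be a central pair in which $Z$ contains every abelian normal $p$-subgroup, but $O_p(G)>Z$. Let $D=O_{p'}(G)$ and let $T$ be a Hall $p'$-subgroup of $G$. Then some member of $\B(C_G(D)T)$ lying over $\zeta$ is not $p$-monomial.
\end{lem}
\begin{proof}
Put $E=O_p(G)$, $K=C_G(D)T$ and $C=DC_G(D)$. Then $V=E/Z$ is anisotropic in $G$; let $\delta$ be the unique character of $E$ over $\zeta$. We have $O_{p'}(C/D)=1$ and $O_p(C/D)=ED/D$.

If $C>ED$, let $M/ED=O_{p'}(C/ED)$. By the Hall-Higman lemma, $M$ acts nontrivially on $V$. By Lemma \ref{dade}, $[V,M]$ is not hyperbolic for $T$. If $C=ED$, then $K=ET$ and we put $M=K$. In this case $V$ is not hyperbolic for $T$, by the same lemma. In both cases $M/E$ is a $p'$-group and $T\cap M$ acts nontrivially on $V(\delta,T)$. For a series of $K$ beginning with $Z\le E\le M$, the pair $(E,\delta)$ is thus full and obstructed. Now apply Theorem \ref{criterion}(1).
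\end{proof}

Theorem B(b) is the case $Z=1$ of the following result.

\begin{theorem}\label{nec}
Let $(G,\zeta)$ be $p$-monomial, and assume that $G$ has a nilpotent Hall $p'$-subgroup. Then $(G,\zeta)$ is locally $p$-monomial.
\end{theorem}
\begin{proof}
Take a counterexample with $|G:Z|$ minimal. Then there is a nonmonomial $\chi\in\B(K)$ over $\zeta$, for some $K=C_G(D)T$.

\medskip\noindent{\bf Step 1.} \emph{$O_{p'}(G)=1$.}

Suppose that $O=O_{p'}(G)>1$, and choose a series with $M_1=ZO$. By Theorem \ref{criterion}(1), $K$ has a full pair $(P,\delta)$ obstructed by some $L$. As $D\NM K$ centralizes $P$, we may assume that $D\le L$. Put
$$C=C_G(C_O(P)),\qquad S=OCL.$$
Every $p$-subgroup $R$ of $S$ lies in $C^x$ for some $x\in O$, and then $C_O(R)\ge C_O(P)^x$. This shows that $S$ is $O$-closed. It also shows that $C_O(R)=C_O(P)$ whenever $R\ge P$. By Lemma \ref{closed} and minimality, $(\bar S,\zeta)$ is locally $p$-monomial, where $\bar S=S/O$.

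The test pair $(\bar P,\delta)$ of $C_{\bar S}(\bar D)\bar L$ is obstructed by $\bar L$, so it cannot be full. Let $\bar y$ be a $p$-element of one of its groups $X_i$, and lift it to a $p$-element $y\in N_S(P)\cap M_i$. Taking $R=P\langle y\rangle$, we see that $y$ centralizes $C_O(P)$. It normalizes $C_{DO}(P)=DC_O(P)$ and acts trivially on $DC_O(P)/C_O(P)$. By coprime action $y$ centralizes $D$, and so $y\in K$. Since $(P,\delta)$ is full in $K$, we get $y\in P$. Thus $(\bar P,\delta)$ is full, a contradiction.

\medskip\noindent{\bf Step 2.} \emph{$Z$ contains every abelian normal $p$-subgroup of $G$.}

Otherwise, let $A>Z$ be such a subgroup. We have $K\cap A=C_A(D)$. Let $\lambda_0$ be a constituent of $\chi$ on this group, and put $\lambda=\lambda_0\times1_{[A,D]}$. Then
$$K_{\lambda_0}=K\cap G_\lambda=C_{G_\lambda}(D)T_1,$$
where $T_1\ge D$ is a Hall $p'$-subgroup of $K_{\lambda_0}$. Write $\bar G=G_\lambda/\Ker\lambda$. By Lemma \ref{cliff}, $(\bar G,\lambda)$ is $p$-monomial, so it is locally $p$-monomial by minimality. But $\chi_{\lambda_0}$ is a nonmonomial member of $\B(C_{\bar G}(\bar D)\bar T_1)$ lying over $\lambda$. This proves Step 2.

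\medskip
By Steps 1 and 2 and Lemma \ref{end}, we have $F(G)=O_p(G)=Z$. Hence $G=Z$, which is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem {\rm B}]
It remains to prove (a) and (c). Let $G$ be locally $p$-monomial, let $N\NM G$, and let $D\NM T$ be $p'$-subgroups of $N$. Then $K_0=C_N(D)T$ is normal in $K=C_G(D)T$. For a series of $K$ passing through $K_0$, an obstructed full pair of $K_0$ is also one of $K$. By Theorem \ref{criterion}(1), all members of $\B(K_0)$ are monomial. So the local condition passes to normal subgroups, and hence to subnormal subgroups.

Next, let $\chi\in\Irr(G)$, and construct models $(H,C,\lambda)$ along a tower of $\chi$ as in Lemma \ref{model}(2). Each operation in that proof changes $(H/\Ker\lambda,\lambda)$ in one of the two ways described in Lemma \ref{local}. For a $p'$-factor, this is because $H'/\Ker\lambda$ is $O$-closed in $H/\Ker\lambda$, by Lemma \ref{glau}(2) applied to $C\le C'$. So all of these pairs are locally $p$-monomial. In particular, their $p$-special characters over $\lambda$ are monomial. By Lemmas \ref{nonmon} and \ref{model}, the construction therefore continues to level $n$. As in the proof of Theorem \ref{criterion}, $\chi$ is $p$-monomial. This proves (a).

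For (c), it suffices by (a) to show that $G$ is an $M$-group. More generally, let $\zeta$ be a faithful linear character of any central subgroup $Z$, and write $\zeta_p$ for its restriction to $O_p(Z)$. Assuming that $(G,\zeta_p)$ is locally $p$-monomial for all $p$, we prove by induction on $|G:Z|$ that every $\chi\in\Irr(G|\zeta)$ is monomial.

Suppose that $A>O_r(Z)$ is an abelian normal $r$-subgroup for some prime $r$, and let $\lambda$ be a constituent of $\chi_A$. The hypothesis passes to $G_\lambda/\Ker\lambda$ with central subgroup $ZA/\Ker\lambda$, by Lemma \ref{local}(1) for $p=r$ and by Lemma \ref{local}(2) for $p\ne r$. So $\chi_\lambda$, and hence $\chi$, is monomial. If there is no such $A$, then $F(G)=Z$ by Lemma \ref{end}, and $G=Z$ is abelian.
\end{proof}

\section{Proofs of Theorem A, Corollary C and Theorem D}

\begin{proof}[Proof of Theorem {\rm A}]
For a $\{p,q\}$-group $K$, we have $\I(K)=\IBr_q(K)$. By the remark after (S4), condition (b) says exactly that $G$ is locally $p$-monomial and locally $q$-monomial. The Hall $p'$- and $q'$-subgroups of $G$ are Sylow subgroups, so (a) implies (b) by Theorem B(b). The converse is Theorem B(c), since the local condition is trivial for primes not dividing $|G|$.
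\end{proof}

\begin{proof}[Proof of Corollary {\rm C}]
Put $C=C_G(D)$, and let $D_1\NM T_1$ be $q$-subgroups of $C$. Then $C_C(D_1)T_1$ is normal in $C_G(DD_1)(DT_1)$, whose $\B$-characters are monomial by Theorem A. This property passes to normal subgroups, as we saw in the proof of Theorem B(a). So $C$ is locally $p$-monomial. By Theorem B(a), so is $S$, and the first assertion follows.

Suppose that $q$ has odd order modulo $p$, and hence modulo every power of $p$. Let $L$ be a $p$-group. An orbit of the $q$th power Galois automorphism on the nontrivial irreducible characters of $L$ has odd length, so it is not closed under complex conjugation. Thus no nontrivial simple $\mathbb F_qL$-module is self-dual, and every anisotropic $\mathbb F_qL$-module is zero. No test pair for the prime $q$ can then be obstructed. So $S$ is locally $q$-monomial by Theorem \ref{criterion}(1), and it is an $M$-group by Theorem B(c).
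\end{proof}

\begin{proof}[Proof of Theorem {\rm D}]
Let $F=\mathbb F_{7^3}$, let $\sigma$ be its Frobenius automorphism, and let $S$ be the group of order $57$ of elements of norm $1$ over $\mathbb F_7$. Write
$$\Gamma=S\rtimes\langle\sigma\rangle=R\rtimes\Lambda,\qquad |R|=19,\qquad \Lambda=O_3(S)\times\langle\sigma\rangle\cong\mathbb F_3^2.$$
The $S$-orbits on $F\setminus\{0\}$ are the fibers of the norm, so they are $\sigma$-invariant. Hence every nonzero $x\in F$ has a stabilizer of order $3$ in $\Gamma$.

Let $t$ have order $7$. Then $\Gamma\wr\langle t\rangle$ acts on $F^7$, and on the dual group $D$, so that $\Irr(D)=F^7$. The augmentation submodule $W$ of $\mathbb F_3\langle t\rangle$ is simple. We identify it with $\mathbb F_{3^6}$, where $t$ acts as a primitive seventh root of unity. Then $\Lambda^7$ contains the $t$-invariant subgroup $\Lambda\otimes W=W^2$.

Write $\bar w=w^{27}$ for $w\in W$, and choose $\omega\in W\setminus\mathbb F_3$ and $0\ne c\in W$ with $\bar c=-c$. For $u\in W^3$, put $s(u)=u_1+\omega u_2$. As $7$ divides $27+1$, the formula
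$$b(u,v)={\rm Tr}_{W/\mathbb F_3}\Big(c\big(s(u)\overline{s(v)}-u_3\bar v_3\big)\Big)$$
defines a $t$-invariant alternating form. Let $P=W^3\times\mathbb F_3$, with multiplication $(u,a)(v,a')=(u+v,a+a'+b(u,v))$. It maps onto $\Lambda\otimes W$ through $(u_1,u_2)$. Using this map to define the actions, set
$$K=R^7\rtimes(P\rtimes\langle t\rangle),\qquad G=D\rtimes K.$$
Then $|G|=3^{19}7^{22}19^7$. For a subgroup $\ell\le\Lambda$, let $P_\ell$ be the preimage of $\ell\otimes W$ in $P$.

We claim that $P_\ell\langle t\rangle$ is an $M$-group when $\ell\ne0$. By the choice of $\omega$, the map $s$ sends $\ell\otimes W$ onto $W$. So the equation $u_3=s(u)$ defines an abelian normal subgroup $A$ of $P_\ell\langle t\rangle$ that is self-centralizing in $P_\ell$. If a linear character of $A$ is nontrivial on $P'$, its inertia group meets $P_\ell$ in $A$, and is therefore cyclic modulo $A$. All irreducible characters over it are thus monomial. The remaining characters belong to the metabelian group $P_\ell\langle t\rangle/P'$, and the claim follows.

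Each $\lambda\in\Irr(D)$ extends to its inertia group in $G$. To show that $G$ is an $M$-group, it is enough to show that each $K_\lambda$ is one. If $7\nmid|K_\lambda|$, then $K_\lambda$ is abelian-by-nilpotent, and we are done. Otherwise we may assume that $t\in K_\lambda$, so that $\lambda=(x,\ldots,x)$. If $x\ne0$, we conjugate by a diagonal element of $R^7$ to arrange that $\Gamma_x=\ell\le\Lambda$. Then $K_\lambda=P_\ell\langle t\rangle$, and the claim applies. If $x=0$, then $K_\lambda=K$. The stabilizer in $P\langle t\rangle$ of a character of $R^7$ is either a $3$-group or a conjugate of $P_\ell\langle t\rangle$, with $\ell=\Lambda$ or $\ell=O_3(S)$. So $K$ is an $M$-group too.

Finally, let $T=D\langle t\rangle$. We have $C_G(D)=D\times E$, where $E=P_0$ is extraspecial of order $3^7$. Hence $C_G(D)T/D\cong E\langle t\rangle$. A faithful irreducible character of $E$ extends to $E\langle t\rangle$, and gives an irreducible $7$-Brauer character of degree $27$. Since $t$ acts irreducibly on $E/E'$, the group $E\langle t\rangle$ has no subgroup of index $27$. This Brauer character is therefore not monomial.
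\end{proof}

\end{document}
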